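# On the Number of Products That a Merit-Order Market Needs to Match the Stochastic Dispatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward electricity markets that follow the merit order are less efficient than a stochastic dispatch, and the usual remedy is to add reserve or flexibility products. This paper determines how many products are needed. We consider networks with any number of generating units, and a forward market where $k$ standard products are traded at prices equal to their expected payoffs. We first show that, in the absence of energy limits, option-settled reserves struck at the regulation costs close the efficiency gap, with cost recovery and revenue adequacy in every scenario. This confirms a conjecture of Morales and Pineda. If the products are fixed before the costs are known, the smallest worst-case gap in a single period has order $k^{-3/2}$. Our main result is that this polynomial law breaks down as soon as one unit has a daily energy limit. Over a horizon of $T=\Omega(1/\varepsilon)$ periods, a gap of $\varepsilon$ requires $2^{\Omega(1/\varepsilon)}$ products, whatever their payoffs, and $T\,2^{O(1/\varepsilon)}$ products suffice. An exponential lower bound persists when requirements and strike prices are adapted to the forecast. In contrast, polynomially many products suffice if the operator sets their prices and gives up price consistency.

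## 1. Introduction

Most electricity is scheduled a day before delivery, when the output of wind and solar farms is still unknown. The forward market accepts the cheapest offers first, and a real-time market corrects the schedule later. This *merit order* is transparent and covers the costs of every accepted offer. However, it does not account for the effect of the forward schedule on the cost of the correction.

A stochastic market removes this loss by minimizing the expected cost of both stages together (Pritchard et al. 2010, Morales et al. 2012). It requires the operator to commit to a probabilistic model, and it may leave producers with a loss in some scenarios. The variant of Kazempour et al. (2018) avoids such losses at the expense of efficiency.

Morales and Pineda (2015) solved both markets in closed form for one period, one bus, and one flexible and one inflexible technology. They found a conflict between the merit order, cost-efficiency, and *price consistency*, that is, the equality of forward prices and expected real-time prices. They left two questions open. Does the conflict survive in more realistic systems? Can additional products remove it? On the second question, they conjectured that a market for downward reserve might be enough.

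Adding products has since become the prevailing response. Proposals include reserve demand curves (Hogan 2013), optimized reserve requirements (Dvorkin et al. 2019), flexibility options (Spyrou et al. 2024), and the call options introduced by ISO New England (Ent et al. 2025). Closest to our work, Hübner (2026) shows that a complete set of state-contingent contracts is efficient, notes that only a few states can be traded in practice, and proposes a way to choose them. These works study particular designs. To our knowledge, none of them bounds the efficiency that can be reached with a given number of products.

This paper provides such bounds. We measure the *efficiency gap* as the expected excess cost over the stochastic dispatch, per period and per unit of capacity that has to be scheduled. We study four settings.

1. **A price-consistent merit-order market with an arbitrary menu of products.** On every network, its gap is bounded by the error with which the products replicate the profits of the units. Without energy limits, suitable reserves make this error zero.
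2. **The same market in a single period.** The best menu of $k$ products has a worst-case gap of order $k^{-3/2}$. Reserves alone achieve only order $1/k$.
3. **The same market with energy-limited units**, such as reservoirs. The best menu now has a worst-case gap of order $1/\log k$, for $k$ between $T^2$ and an exponential in $T$. The lower bound holds on a single bus with one unit whose data are known to the designer. A similar bound applies to markets whose parameters follow the forecast.
4. **A merit-order market with centrally set prices.** Here $O(T\varepsilon^{-4}\log(1/\varepsilon))$ products give a gap of $\varepsilon$ on every network.

The last two results turn the conflict observed by Morales and Pineda into an exponential separation. With polynomially many standard products, the merit order is compatible with near-efficiency or with price consistency, but in general not with both.

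We use several ideas from other fields. The first result is a spanning argument in the tradition of Ross (1976). The exponent $3/2$ is that of a classical Kolmogorov width (see Kashin 1977, Pinkus 1985), and our contribution is to show that this width governs the efficiency gap. The exponential bound for fixed menus uses the theorem of Paturi (1992) and the pattern matrix method of Sherstov (2011). It is related in spirit to the lower bounds of Dagan and Feldman (2020) for non-adaptive statistical queries.

Section 2 introduces the power system and the stochastic market. Sections 3 to 6 treat the four settings in turn, and Section 7 concludes. The longer proofs are in the appendices. Throughout, $C_1,C_2,\dots$ are positive absolute constants, and logarithms are in base 2.

## 2. The Stochastic or Efficient Two-stage Market (StoM)

We extend the system of Morales and Pineda (2015) to several nodes, units and periods.

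**Definition 1 (Power system).** There are finitely many nodes $n$ and periods $t=1,\dots,T$. The net injections $f=(f_{nt})$ must lie in a polytope $\mathcal F$ that contains $0$. This covers DC power flows, and $\mathcal F=\{0\}$ describes a single bus. The load is $l_{nt}$. The stochastic production is $W_{nt}(\omega)$, where $\omega$ has distribution $\mu$ on a finite set. At any node, a surplus can be discarded for free and a shortfall is covered at cost $v$. We scale money so that $v=1$.

Each unit $i$ is located at a node $n(i)$. Omitting the index $i$, its *data* are:

- a capacity $\bar p>0$ and availabilities $\bar p_t\in[0,\bar p]$;
- regulation limits $r_t^+,r_t^-\ge0$;
- marginal costs $0\le c^-\le c\le c^+\le1$;
- an energy limit $E\in[0,\infty]$.

Its feasible schedules, feasible outputs and cost are

$$P=\Big\{p:\ 0\le p_t\le\bar p_t,\ \sum_tp_t\le E\Big\},\qquad X(p)=\{x\in P:\ -r_t^-\le x_t-p_t\le r_t^+\},$$

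$$C(p,x)=\sum_t\big[c\,p_t+c^+(x_t-p_t)^+-c^-(p_t-x_t)^+\big].$$

A unit is *perfectly flexible* if $c^-=c=c^+$ and $r_t^\pm\ge\bar p$ for all $t$. Its schedule then has no effect. We denote by $\mathcal I$ the set of the other units, and by $\bar P>0$ their total capacity.

Given the schedules $p=(p_i)$, the real-time market solves

$$
\begin{aligned}
Q(p,\omega)=\min\ &\sum_iC_i(p_i,x_i)+\sum_{n,t}s_{nt}\\
\text{s.t. }&\sum_{i:\,n(i)=n}x_{it}+W_{nt}(\omega)+s_{nt}-l_{nt}\ge f_{nt}\quad:\lambda_{nt},\\
&x_i\in X_i(p_i),\quad s\ge0,\quad f\in\mathcal F .
\end{aligned}\tag{1}
$$

StoM minimizes the expected total cost $z(p)=\mathbb E\,Q(p,\omega)$. Let $z^*$ be the minimum. The efficiency gap of a schedule is

$$\operatorname{gap}(p)=\frac{z(p)-z^*}{T\bar P}.$$

Our analysis rests on the profit that a unit with schedule $p$ makes at the price path $\lambda\in[0,1]^T$:

$$\pi(p,\lambda)=\max_{x\in X(p)}\{\lambda\cdot x-C(p,x)\}.$$

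**Proposition 1 (Real-time prices).** *Let $R(\lambda)=\max_{f\in\mathcal F}(-\lambda\cdot f)\ge0$ and*

$$\mathcal L(p,\lambda,\omega)=\lambda\cdot(l-W(\omega))-R(\lambda)-\sum_i\pi_i(p_i,\lambda_{n(i)}).$$

*Then $Q(p,\omega)=\max_{0\le\lambda\le1}\mathcal L(p,\lambda,\omega)$, and the maximizers are the real-time prices. At these prices, unit $i$ earns $\pi_i(p_i,\lambda_{n(i)})$ and the operator keeps $R(\lambda)$.*

*Proof.* Problem (1) is a feasible and bounded linear program. Dualize the balance constraints and apply complementary slackness. ∎

**Proposition 2 (Profit of a unit).** *Let $d_t=\min(p_t,r_t^-)$, $u_t=\min(\bar p_t-p_t,r_t^+)$ and $E'=E-\sum_t(p_t-d_t)$. Then*

$$\pi(p,\lambda)=\sum_t\big[\lambda_t(p_t-d_t)-cp_t+c^-d_t\big]+\int_0^1\min\{E',S_w(\lambda)\}\,dw,\tag{2}$$

*where $S_w(\lambda)=\sum_t\big(d_t\mathbf 1[\lambda_t>c^-+w]+u_t\mathbf 1[\lambda_t>c^++w]\big)$. If $E=\infty$, this reduces to*

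$$\pi(p,\lambda)=\sum_t\big[(\lambda_t-c)p_t+d_t(c^--\lambda_t)^++u_t(\lambda_t-c^+)^+\big].\tag{3}$$

*The function $\pi$ is concave in $p$, convex and nondecreasing in $\lambda$, and satisfies*

$$|\pi(p,\lambda)-\pi(p',\lambda')|\le2\|p-p'\|_1+\bar p\,\|\lambda-\lambda'\|_1.\tag{4}$$

The proof is in Appendix A.

## 3. A Price-consistent Merit-order Market with Several Products (ConvM-P)

A *product* is a continuous function $\varphi_j:[0,1]^T\to\mathbb R$. It is traded at every node, and its seller pays $\varphi_j(\lambda_n)$ once the real-time prices are known. Forward energy for period $t$ is the product $\lambda_t$. By *upward* and *downward reserve* with strike $\tau$ we mean the products $(\lambda_t-\tau)^+$ and $(\tau-\lambda_t)^+$.

**Definition 2 (Market design).** A design consists of a menu $\varphi=(\varphi_1,\dots,\varphi_k)$ and an offer rule. The rule assigns to the data of each unit a nonempty compact convex set $O\subset P\times\mathbb R^k\times\mathbb R$. A triple $(p,a,b)\in O$ is an offer to follow schedule $p$ and sell the quantities $a$ for a total of at least $b$. The offer set is *safe* if it contains $(0,0,0)$ and all its triples satisfy

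$$a\cdot\varphi(\lambda)-b\le\pi(p,\lambda)\qquad\text{for all }\lambda\in[0,1]^T.\tag{5}$$

Offers depend on costs and technical data, but not on the forecast. Some such restriction is essential. If every unit knows the price distribution and schedules itself, competitive equilibria are efficient without further products (see Kazempour and Hobbs 2018), but only because each unit then solves a stochastic program.

**Definition 3 (Equilibrium).** An equilibrium consists of triples $(p_i,a_i,b_i)\in O_i$, forward prices $y_n\in\mathbb R^k$ and prices $\lambda(\omega)$ such that:

- (E1) $(p_i,a_i,b_i)$ maximizes $y_{n(i)}\cdot a-b$ over $O_i$;
- (E2) $\lambda(\omega)$ is a real-time price for the schedules $p$ in scenario $\omega$;
- (E3) $y_n=\mathbb E\,\varphi(\lambda_n(\omega))$.

Condition (E1) is the merit order for several products. It says that the accepted offers deliver the traded quantities at the least total $\sum_ib_i$, with uniform prices $y_n$. Condition (E3) is price consistency, enforced by risk-neutral virtual bidders who take the other side. Forward positions of loads and wind farms only change who holds the contracts, so we omit them. With energy as the only product and the offers $(p,p,c\sum_tp_t)$, we recover the market with virtual bidding of Morales and Pineda (ConvM-VB).

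Let $V$ be the linear span of $1,\varphi_1,\dots,\varphi_k$. The *replication error* of unit $i$ is

$$e_i=\max_{p\in P_i}\ \min_{g\in V}\ \|\pi_i(p,\cdot)-g\|_\infty .$$

**Theorem 1 (Efficiency through replication).** *Consider any power system as in Definition 1.*

1. *Every design has an equilibrium.*
2. *If the offers are safe, then in every equilibrium and every scenario each unit recovers its costs and the operator has no deficit.*
3. *For every menu there is a safe offer rule under which every equilibrium satisfies $z(p)-z^*\le2\sum_{i\in\mathcal I}e_i$.*

The proof is in Appendix B. The risk that is removed from the units is borne by the buyers of the products, who break even in expectation.

**Corollary 1 (Reserves close the gap).** *Suppose that no unit has an energy limit, and that a finite set $\mathcal K$ contains the costs $c^\pm$ of all units able to regulate. Let the menu contain, for each period, energy and downward reserve at each strike in $\mathcal K$. Then there is a safe offer rule under which every equilibrium has expected cost $z^*$, on every network and for every $\mu$.*

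*Proof.* Since $(\lambda_t-\tau)^+=\lambda_t-\tau+(\tau-\lambda_t)^+$, formula (3) gives $e_i=0$ for all $i$. ∎

The conjecture of Morales and Pineda therefore holds for reserves settled as options. Their two-technology system needs two reserve products. By (3), these can also be taken to be downward reserve struck at $c^-$ and upward reserve struck at $c^+$. The unit then sells exactly its physical margins $d_t$ and $u_t$.

### 3.1. Example 1

Consider one bus and one period, with costs in dollars per MWh and $v=1000$. The load is 100 MW, and the wind output is 0 or 50 MW with equal probability. An inflexible unit has capacity 100 MW and cost 30. A flexible unit has capacity 50 MW, $c=c^-=35$ and $c^+=40$.

The table shows one solution of each market. All three have real-time prices of 50 in calm weather and 10 in windy weather, and a forward energy price of 30.

| Market | Inflexible schedule | Flexible schedule | Expected cost | Profit of flexible unit (calm, windy) |
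|---|---|---|---|---|
| StoM | 50 | 50 | 2375 | (−250, 1000) |
| ConvM-VB | 50 | 0 | 2500 | (500, 0) |
| ConvM-P with reserves | 50 | 50 | 2375 | (375, 375) |

In ConvM-P, downward reserve clears at 12.5 and upward reserve at 5. A scheduled megawatt of the flexible unit earns $30+12.5-35=7.5$, whereas an unscheduled one earns 5. The efficient schedule is thus also the merit-order schedule.

## 4. Single-period Systems: A Polynomial Law

Corollary 1 tailors the menu to the fleet. In practice, products are defined in the market rules, while costs change from day to day. We therefore define the *worst-case gap* of a design as the supremum of $\operatorname{gap}(p)$ over all systems with $T$ periods and all their equilibria. Let $\Delta_T(k)$ be its infimum over all designs with at most $k$ products.

For $T=1$, let

$$e(\varphi)=\max_{\tau\in[0,1]}\ \min_{g\in V}\ \max_{\lambda\in[0,1]}|(\lambda-\tau)^+-g(\lambda)|.$$

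**Theorem 2 (The single-period gap).** *Let $T=1$ and $k\ge1$.*

1. *For every menu, some safe offer rule has worst-case gap at most $2e(\varphi)$. No offer rule, safe or not, has worst-case gap below $e(\varphi)/2$.*
2. *The best menu satisfies*
$$\frac1{48(k+1)^{3/2}}\le\Delta_1(k)\le\frac{C_1}{k^{3/2}}.$$
3. *A menu of energy and $k$ reserves has worst-case gap at least $1/(16(k+1))$. Equally spaced strikes achieve $1/(4(k+1))$.*

The proof is in Appendix C. The lower bounds arise on a single bus and the upper bounds hold on every network. Hence congestion does not change the order of the worst-case gap. No finite menu is exactly efficient for all fleets, but the loss decreases quickly. By (3), the same upper bound holds for any $T$ with $k$ products per period, provided that no unit has an energy limit.

## 5. Systems with Energy-limited Units: An Exponential Law

An energy limit couples the periods, so that the value of a schedule depends on the joint distribution of prices. The next theorem is our main result.

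**Theorem 3 (The multi-period gap).**

1. *Let $k\ge1$ and $T\ge C_2\log(k+1)$. There is a single-bus system, with a constant load, a wind farm and one unit with time-invariant data, that has the following property. For every design with $k$ products, there are two wind distributions with the same equilibria, and each of these equilibria has*
$$\operatorname{gap}(p)\ge\frac{C_3}{\log(k+1)}$$
*under one of the two distributions. This remains true if the payoffs may depend arbitrarily on prices and wind outputs.*
2. *For $k\ge2T$, there is a design with at most $k$ products and safe offers whose worst-case gap is at most $C_4/\log(k/T)$.*

The proof is in Appendix D. Combining the two parts gives the following.

**Corollary 2 (Number of products).** *If $T\ge2$ and $T^2\le k\le2^{T/C_2}-1$, then $\Delta_T(k)=\Theta(1/\log k)$. If $C_5/T\le\varepsilon\le C_6$, the least number of products that guarantees a gap of at most $\varepsilon$ lies between $2^{\Omega(1/\varepsilon)}$ and $T\,2^{O(1/\varepsilon)}$.*

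Three features of the lower bound deserve mention.

- It covers all payoffs, including path-dependent options and contracts contingent on any fixed partition of the weather.
- The optimal cost of the system is at most $2T$, so the loss has the same order as a fraction of total cost.
- It does not rely on foresight in real time. Prices are 0 or 1, and the unit does best by regulating upward whenever the price is 1, until its energy runs out.

Operators often adapt their products to the forecast. For example, they set a reserve requirement at a quantile or tie a strike to an expected price. The following class of markets includes such practices and does not assume price consistency.

**Definition 4 (Market based on $k$ statistics).** Such a market is given, on a single bus, by a parameter set $\Theta$ and a function $H(\theta,W,\lambda)\in\mathbb R^k$. Neither depends on the data of the units. The operator may publish any $\theta\in\Theta$ that solves

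$$\mathbb E\,H(\theta,W,\lambda)=0,\tag{6}$$

and we assume that a solution exists. The schedules are an arbitrary function of $\theta$ and of the data of the units.

ConvM-P is the case $H=\varphi(\lambda)-\theta$. Equations of the form (6) also define quantiles, the breakpoints of reserve demand curves, and the first-order conditions for tuning $k$ parameters against a reference fleet.

**Theorem 4 (Adapting to the forecast).** *Let $k\ge1$ and $T\ge C_7\log(k+1)$. For every market based on $k$ statistics, there are a single-bus system with one unit and a solution of (6) for which*

$$\operatorname{gap}(p)\ge\frac{C_8}{(\log(k+1))^{3/2}}.$$

The proof is in Appendix E. Over a long enough horizon, a gap of $\varepsilon$ thus requires $2^{\Omega(\varepsilon^{-2/3})}$ statistics. The theorem does not cover an operator who optimizes against the actual fleet, as in Morales et al. (2014) and Dvorkin et al. (2019). We turn to that case next.

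## 6. A Merit-order Market with Centralized Pricing of the Products (ConvM-CP)

We now drop (E3). An operator who knows the fleet and the distribution posts the prices $y_n$ and buys the quantities selected by (E1). The menu and the offer rule are still fixed in advance.

**Theorem 5 (Giving up price consistency).** *For every $T$ and $0<\varepsilon\le1/2$, there is a design with safe offers and $O(T\varepsilon^{-4}\log(1/\varepsilon))$ products that has the following property. In every power system, the operator can post prices such that every selection satisfying (E1) has $\operatorname{gap}(p)\le\varepsilon$. Every unit recovers its costs in every scenario.*

The proof is in Appendix F. The number of products depends neither on the network nor on the number of units. The operator obtains the prices by solving a regularized stochastic dispatch on $O(\varepsilon^{-2})$ scenarios. Since it holds the contracts, it may run a deficit.

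Theorems 3 and 5 use the same notions of product, offer and merit order, and differ only in (E3). For $T$ proportional to $1/\varepsilon$, imposing price consistency raises the required number of products from polynomial to exponential in $1/\varepsilon$.

## 7. Conclusions

Whether new products can reconcile the merit order with efficiency depends on whether the periods are coupled. If they are not, reserves settled as options can do so on any network. They close the gap when the strikes match the regulation costs, and well-chosen fixed menus approach this outcome at a polynomial rate. If a single unit has an energy limit, a price-consistent market needs exponentially many products in the worst case, although a small number of scenarios would suffice for a stochastic dispatch.

These results have limits. They assume convex costs, price-taking units and risk-neutral arbitrage. The lower bounds use adversarial distributions, and their constants are too weak to quantify the loss in a particular 24-hour market. It would be valuable to identify classes of realistic forecasts for which small menus suffice. We also leave open the best exponent in Theorem 4, and the corresponding laws for ramping limits and unit commitment.

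## Appendix A. Proof of Proposition 2

Apart from the energy limit, the feasible outputs in period $t$ form the interval $[p_t-d_t,\,p_t+u_t]$. Write $x_t=p_t-d_t+\xi_t+\zeta_t$ with $\xi_t\in[0,d_t]$ and $\zeta_t\in[0,u_t]$. Starting from the cost $cp_t-c^-d_t$, charge $c^-$ per unit of $\xi_t$ and $c^+$ per unit of $\zeta_t$. Since $c^-\le c^+$, the cheapest split reproduces $C(p,x)$.

Hence $\pi$ equals the first sum in (2) plus the value of a fractional knapsack problem. Its budget is $E'$, and its margins $\lambda_t-c^\pm$ are at most 1. The greedy solution takes an amount $\min\{E',S_w(\lambda)\}$ with margin above $w$. Integrating over $w$ gives (2), and (3) follows.

Concavity in $p$ holds because $C$ is jointly convex and the constraints are jointly linear. As a function of $\lambda$, $\pi$ is a maximum of affine functions with slopes in $[0,\bar p]$. As a function of $p_t$, the bracket in (2) has slope $\lambda_t-c$ or $c^--c$. Both $E'$ and $S_w$ are 1-Lipschitz in $p_t$, the latter because $d_t$ is nondecreasing and $u_t$ is nonincreasing. This proves (4). ∎

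## Appendix B. Proof of Theorem 1

*Statement 1.* Consider the compact convex set of all profiles of offers and price vectors $(\lambda(\omega))_\omega$. Given such a point, define $y$ by (E3). Map the point to the product of the sets of maximizers in (E1) and the sets $\arg\max_\lambda\mathcal L(p,\lambda,\omega)$. These sets are nonempty and convex. The map has a closed graph, because $\varphi$ and $\mathcal L$ are continuous. Kakutani's theorem gives a fixed point, which is an equilibrium.

*Statement 2.* The total profit of a unit is $y\cdot a-a\cdot\varphi(\lambda)+\pi(p,\lambda)$. By (5), this is at least $y\cdot a-b$, which is nonnegative by (E1) because $(0,0,0)\in O$. Payments for the products cancel between sellers and buyers, and the operator keeps $R(\lambda)\ge0$.

*Statement 3.* Let $O_i$ consist of all triples that satisfy (5) and $|a_j|,|b|\le K_i$. This set is compact. It is convex because $\pi_i$ is concave in $p$, and it contains $(0,0,0)$ because $\pi_i(0,\cdot)\ge0$.

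For each $p$, subtract $e_i$ from a best approximation to $\pi_i(p,\cdot)$ in $V$. The result lies between $\pi_i(p,\cdot)-2e_i$ and $\pi_i(p,\cdot)$. These functions form a bounded subset of a finite-dimensional space. For large $K_i$, each of them is therefore $a\cdot\varphi-b$ for some $(p,a,b)\in O_i$.

Take an equilibrium and an optimal schedule $p^*$. Let $(p_i^*,a_i^*,b_i^*)$ be the triple just constructed for $p_i^*$. By (5), (E3) and (E1),

$$\mathbb E\,\pi_i(p_i,\lambda_{n(i)})\ge y_{n(i)}\cdot a_i-b_i\ge y_{n(i)}\cdot a_i^*-b_i^*\ge\mathbb E\,\pi_i(p_i^*,\lambda_{n(i)})-2e_i .$$

Proposition 1 gives $z(p)=\mathbb E\,\mathcal L(p,\lambda(\omega),\omega)$ and $z^*\ge\mathbb E\,\mathcal L(p^*,\lambda(\omega),\omega)$. Therefore

$$z(p)-z^*\le\sum_i\mathbb E\big[\pi_i(p_i^*,\lambda_{n(i)})-\pi_i(p_i,\lambda_{n(i)})\big].$$

The terms of perfectly flexible units vanish, and every other term is at most $2e_i$. ∎

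By (4), constants alone give $e_i\le T\bar p_i/2$. Every menu thus admits a worst-case gap of at most 1. We use this to absorb small values of $k$ into the constants.

## Appendix C. Proof of Theorem 2

All our lower bounds use the following observation.

**Lemma 1 (Indistinguishable forecasts).** *Consider a single-bus system with exactly one unit in $\mathcal I$. Suppose that the real-time price $\lambda(\omega)$ is unique and independent of the schedules. Let $F_\mu(p)=\mathbb E_\mu\pi(p,\lambda)$ be the expected profit of that unit. Then $z(p)-z^*=\max F_\mu-F_\mu(p)$. Moreover, two distributions that give the same expected payoff to every product have the same equilibria.*

*Proof.* By Proposition 1, $z(p)+F_\mu(p)$ does not depend on the schedules. The distribution enters Definition 3 only through (E3). ∎

**Statement 1, upper bound.** For $T=1$, an energy limit merely reduces the availability, so we may take $E=\infty$. Write $f_\tau(\lambda)=(\lambda-\tau)^+$. By (2), $\pi$ is a constant plus $(p-d)f_0+df_{c^-}+uf_{c^+}$. The weights are nonnegative and sum to at most $\bar p$. Hence $e_i\le\bar p_i\,e(\varphi)$, and Theorem 1 applies.

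**Statement 1, lower bound.** Suppose that $e=e(\varphi)>0$, and let $\tau$ attain it. By duality for best uniform approximation (Cheney 1966), there is a finitely supported signed measure $\sigma$ of total variation 1 that annihilates $V$ and satisfies $\int f_\tau\,d\sigma=e$. Since $1\in V$, twice its positive and negative parts are probability distributions $\mu_+$ and $\mu_-$. They agree on $V$, and $\mathbb E_\pm f_\tau=w\pm e$ for some $w\in[0,1-\tau]$.

Take a unit with capacity and availability 1, $r^-=1$, $r^+=0$, $c^-=\tau$, $c=\tau+w$ and $c^+=1$. By (3), its profit is $p\,(f_\tau(\lambda)-w)$.

To produce the required prices, let $0=s_0<s_1<\dots<s_{J+1}=1$ include the support of $\sigma$. For $j=1,\dots,J$, add a perfectly flexible unit with cost $s_j$ and capacity 3. Let the load be $3J+2$. In scenario $j\in\{0,\dots,J+1\}$, let the wind output be $3(J+1-j)$, so that the net load is $3j-1$. The slope of $\mathcal L$ in $\lambda$ is then at least 1 below $s_j$ and at most $-1$ above $s_j$. The price is therefore $s_j$, whatever the schedules.

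By Lemma 1, $\mu_+$ and $\mu_-$ have the same equilibria. Their excess costs are $e(1-p)$ and $ep$, and one of these is at least $e/2$.

**Statement 2, lower bound.** Let $N=2k+2$ and $\tau_j=j/(N+1)$. For $1\le i,j\le N$,

$$(N+1)\big(f_{\tau_{i-1}}-2f_{\tau_i}+f_{\tau_{i+1}}\big)(\tau_j)=\mathbf 1[i=j].$$

Replace each $f_\tau$ by its best approximation in $V$. This gives an $N\times N$ matrix $M$ of rank at most $N/2$, whose entries are within $4(N+1)e$ of those of the identity $I$. On the kernel of $M$ we have $M-I=-I$, so the squared Frobenius norm of $M-I$ is at least $N/2$. Thus $16N^2(N+1)^2e^2\ge N/2$, which gives $e\ge1/(24(k+1)^{3/2})$. Statement 1 completes the bound.

**Statement 2, upper bound.** The *hats* of level $j\ge0$ are the $2^j$ tent functions of height 1 on the dyadic intervals of length $2^{-j}$. Up to an affine function, $f_\tau$ has a uniformly convergent expansion in hats (its Faber–Schauder series). At each level, only a hat whose interval contains $\tau$ in its interior has a nonzero coefficient. This coefficient is at most $2^{-j-2}$ in absolute value.

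Fix $J\ge0$. Include in the menu the product $\lambda$ and all hats of level below $J$. We compress the levels $J+r$, for $0\le r<J$, by the polynomial construction used by DeVore (2007).

Let $q=2^{\lceil J/2-r/4\rceil}$. Since $q^8\ge2^{2J}$, we can label the hats of level $J+r$ by distinct polynomials of degree below 8 over the field with $q$ elements. For each pair $(\alpha,\beta)$ of field elements, include the sum $\psi_{\alpha\beta}$ of the hats whose label takes the value $\beta$ at $\alpha$.

Distinct labels agree in at most 7 points, and the hats of one level do not overlap. Hence the hat with label $g$ is within $7/q$ of $q^{-1}\sum_\alpha\psi_{\alpha,g(\alpha)}$. Discarding the levels from $2J$ on, we obtain

$$e(\varphi)\le\sum_{r\ge0}2^{-J-r-2}\cdot7\cdot2^{-J/2+r/4}+2^{-2J-1}\le5\cdot2^{-3J/2}.$$

The number of products is at most $2^J+\sum_{r\ge0}4\cdot2^{J-r/2}\le15\cdot2^J$. Take the largest $J$ with $15\cdot2^J\le k$.

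**Statement 3.** Some interval of length $\ell\ge1/(k+1)$ has no strike in its interior, and all functions in $V$ are affine on it. If $\tau$ is its midpoint, $f_\tau$ is at distance at least $\ell/8$ from $V$. With equally spaced strikes, linear interpolation overestimates each $f_\tau$ by at most $1/(4(k+1))$. Shifting by a constant gives $e(\varphi)\le1/(8(k+1))$. Statement 1 gives both claims. ∎

## Appendix D. Proof of Theorem 3

### D.1. Lower bound

Let $m$ be odd, and let $\mathrm{Maj}:\{0,1\}^m\to\{0,1\}$ be the majority function. We use the following theorem of Paturi (1992): *there is an absolute constant $\kappa>0$ such that no real polynomial of degree below $\kappa m$ is within $1/3$ of $\mathrm{Maj}$ at every point of $\{0,1\}^m$.*

A *selector* is a pair $A=(\alpha,\beta)\in\{1,2\}^m\times\{0,1\}^m$. For $\xi\in\{0,1\}^{m\times2}$, let $\xi_A=(\xi_{j\alpha_j}\oplus\beta_j)_{j\le m}$ and $f_A(\xi)=\mathrm{Maj}(\xi_A)$. The next lemma is an instance of the method of Sherstov (2011). We include its proof for completeness.

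**Lemma 2.** *Let $U$ be a space of functions on $\{0,1\}^{m\times2}$ with $49\dim U<2^{\kappa m}$. Then some $f_A$ is at uniform distance more than $1/6$ from $U$.*

*Proof.* Let $\chi_S$ denote the parity characters. By Paturi's theorem and linear programming duality, there is a function $\psi$ on $\{0,1\}^m$ with $\sum|\psi|=1$ and $\sum\psi\,\mathrm{Maj}>1/3$, such that $\tilde\psi(S):=\sum\psi\chi_S$ vanishes for $|S|<\kappa m$. Note that $|\tilde\psi(S)|\le1$. Put $\psi_A(\xi)=2^m\psi(\xi_A)$. Inner products below refer to the uniform distribution, and $\Pi$ is the orthogonal projection onto $U$.

Suppose that each $f_A$ is within $1/6$ of some $g_A\in U$. Then $\langle\psi_A,g_A\rangle\ge1/6$ and $\|g_A\|_2\le7/6$. Hence $\|\Pi\psi_A\|_2\ge1/7$ for all $A$.

Now let $g$ be any unit vector, with Fourier coefficients $\hat g$, and let $\alpha_S=\{(j,\alpha_j):j\in S\}$. Then

$$\langle\psi_A,g\rangle=\sum_S\tilde\psi(S)\,\chi_S(\beta)\,\hat g(\alpha_S).$$

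Choose $A$ uniformly at random. Averaging the square over $\beta$ removes the cross terms. A given set of $|S|$ coordinates equals $\alpha_S$ with probability at most $2^{-|S|}$. By Parseval's identity, $\mathbb E_A\langle\psi_A,g\rangle^2\le2^{-\kappa m}$. Summing over an orthonormal basis of $U$ gives $1/49\le2^{-\kappa m}\dim U$, a contradiction. ∎

**Step 1: The system.** Let $m$ be the smallest odd integer with $2^{\kappa m}>49(k+1)$, so that $m=O(\log(k+1))$. Choose $C_2$ so that $T\ge4m+1$, and let $h=\lfloor T/(4m+1)\rfloor\ge T/(10m)$.

The load is 2 in each period, and the wind output is 0 or 3. The unit has

$$\bar p=\bar p_t=1,\quad r_t^-=0,\quad r_t^+=1,\quad c^-=0,\quad c=\tfrac14,\quad c^+=\tfrac12,\quad E=\tfrac{h(7m+1)}2 .$$

The slope of $\mathcal L$ in $\lambda_t$ is at least 1 when $W_t=0$ and at most $-1$ when $W_t=3$. Thus $\lambda_t=\mathbf 1[W_t=0]$ for every schedule, and Lemma 1 applies. We identify scenarios with price paths in $\{0,1\}^T$. In particular, a payoff that depends on the wind is also a function of $\lambda$. Writing $|p|=\sum_tp_t$, formula (2) becomes

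$$\pi(p,\lambda)=\lambda\cdot p-\tfrac14|p|+\tfrac12\min\{E-|p|,\ \lambda\cdot(\mathbf 1-p)\}.\tag{7}$$

**Step 2: A direction that the products do not detect.** Form $4m+1$ disjoint blocks of $h$ periods. Call one of them $B_0$. Label the others by the triples $(j,a,b)$ with $j\le m$, $a\in\{1,2\}$ and $b\in\{0,1\}$. For $\xi\in\{0,1\}^{m\times2}$, let $\lambda^\xi$ equal $\xi_{ja}\oplus b$ on block $(j,a,b)$ and 0 in all remaining periods.

Apply Lemma 2 to the span of $1$ and the $k$ functions $\xi\mapsto\varphi_i(\lambda^\xi)$. By duality, there are a selector $A=(\alpha,\beta)$ and a function $\sigma$ such that

$$\sum_\xi|\sigma(\xi)|=1,\qquad\sum_\xi\sigma(\xi)=0,\qquad\sum_\xi\sigma(\xi)\varphi(\lambda^\xi)=0,\qquad\sum_\xi\sigma(\xi)f_A(\xi)>\tfrac16 .$$

Let $B$ be the union of the $3m$ labeled blocks other than the blocks $(j,\alpha_j,\beta_j)$. Consider the feasible schedules $p'=\mathbf 1_B$ and $p''=\mathbf 1_{B\cup B_0}$. They satisfy

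$$E-|p'|=\frac{h(m+1)}2,\qquad E-|p''|=\frac{h(m-1)}2 .$$

For both schedules, $\lambda^\xi\cdot(\mathbf 1-p)$ is $h$ times the number of ones in $\xi_A$. At both, the minimum in (7) is therefore attained by its first argument if $f_A(\xi)=1$, and by its second argument otherwise. Consequently,

$$\pi(p',\lambda^\xi)-\pi(p'',\lambda^\xi)=\frac h4+\frac h2f_A(\xi).\tag{8}$$

**Step 3: A distribution under which both schedules are optimal.** Let $\rho=\sum_\xi|\sigma(\xi)|f_A(\xi)$ and $\gamma=\frac12+\frac\rho4\le\frac34$. Let $\mu_0$ give probability $|\sigma(\xi)|/4$ to each $\lambda^\xi$, probability $\gamma$ to $\mathbf 1_{B\cup B_0}$, and probability $\frac34-\gamma$ to $\mathbf 1_B$. In the last two scenarios, the minimum in (7) is attained by its second argument at both $p'$ and $p''$.

Let $F_0$ be the expected profit under $\mu_0$. In each scenario, replace the minimum by the argument just identified. This gives an affine function $\Lambda\ge F_0$ that equals $F_0$ at $p'$ and at $p''$.

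A scenario contributes $\lambda_t-\frac34$ to the coefficient of $p_t$ in $\Lambda$ if it uses the first argument, and $\frac12\lambda_t-\frac14$ if it uses the second. Both values lie in $[-\frac34,\frac14]$. Weighting by $\mu_0$, the coefficient of $p_t$ is:

- at least $\frac34\cdot\frac14-\frac14\cdot\frac34=0$ for $t\in B$;
- equal to $-\frac14\big(\frac14+\frac\rho2\big)+\frac\gamma4-\frac14\big(\frac34-\gamma\big)=0$ for $t\in B_0$;
- at most $-\frac34\cdot\frac14+\frac14\cdot\frac14<0$ for all other $t$.

So $p'$ and $p''$ maximize $\Lambda$ over $[0,1]^T$. Hence they both maximize $F_0$ over $P$.

**Step 4: The two distributions.** Obtain $\mu_\pm$ from $\mu_0$ by adding $\pm\sigma(\xi)/4$ to the probability of each $\lambda^\xi$. Both are probability distributions, and they give the same expected payoff to every product. By Lemma 1, they have the same equilibria.

Their expected profits are $F_\pm=F_0\pm G$, where $G(p)=\frac14\sum_\xi\sigma(\xi)\pi(p,\lambda^\xi)$. For any schedule $p$, the sum of the two excess costs is

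$$\max F_++\max F_--2F_0(p)\ \ge\ F_+(p')+F_-(p'')-2\max F_0\ =\ G(p')-G(p'').$$

By (8), the right-hand side equals $\frac h8\sum_\xi\sigma(\xi)f_A(\xi)>h/48$. One of the two excess costs therefore exceeds $h/96$, and the corresponding gap exceeds $1/(960m)$. This proves statement 1.

### D.2. Upper bound

The idea is to approximate (2) by a polynomial and then to sample its monomials. A similar dimension reduction is used for approximate rank by Lee and Shraibman (2009).

Fix an integer $M\ge1$, and let $\Gamma=\{0,1/M,\dots,1\}$. For a function $g$ on $\Gamma^T$, define $\mathcal Jg(\lambda)=\mathbb E\,g(\tilde\lambda)$, where $\tilde\lambda$ rounds each coordinate of $\lambda$ independently and without bias to a neighboring point of $\Gamma$. The function $\mathcal Jg$ is continuous and agrees with $g$ on the grid. The map $\mathcal J$ is linear and monotone, and it preserves affine functions. By (4),

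$$\|\mathcal J\pi(p,\cdot)-\pi(p,\cdot)\|_\infty\le T\bar p/M.\tag{9}$$

It thus suffices to construct products on the grid and extend them by $\mathcal J$.

**Step 1: Reduction to one average.** The first sum in (2) is replicated exactly by the $T$ energy products. On the grid, the integral in (2) is $T\bar p$ times a convex combination of functions $\min\{\eta,\bar s\}$. Here $\eta\in[0,1]$, $\bar s=\frac1T\sum_ts_t$, and

$$s_t=\frac{d_t}{\bar p}\mathbf 1[\lambda_t>\tau]+\frac{u_t}{\bar p}\mathbf 1[\lambda_t>\tau']\in[0,1]\qquad\text{for some }\tau,\tau'\in\Gamma .\tag{10}$$

**Step 2: Polynomial approximation.** By Jackson's theorem (Cheney 1966), a 1-Lipschitz function on $[0,1]$ is within $\pi/(4(M+1))\le1/M$ of a polynomial of degree at most $M$. Let $q(s)=\sum_jq_js^j$ be such a polynomial for $\min\{\eta,s\}$.

Since $|q|\le2$ on $[0,1]$, its coefficients in the Chebyshev basis $T_j(2s-1)$ are at most 4 in absolute value. By the Chebyshev recurrence, the absolute monomial coefficients of $T_j(2s-1)$ sum to at most $7^j$. Hence $\sum_j|q_j|\le5\cdot7^M$.

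**Step 3: Sampling.** Draw $L$ tuples $(t_{r1},\dots,t_{rM})$ of independent uniform periods. For $s\in[0,1]^T$ and $1\le j\le M$, let

$$Y_j(s)=\frac1L\sum_{r=1}^L\prod_{i=1}^js_{t_{ri}} .$$

Its expectation is $\bar s^{\,j}$. Let $\delta=7^{-M}/(15M)$, and take a grid in $[0,1]^T$ with $1+\lceil M/\delta\rceil$ equally spaced values per coordinate. By Hoeffding's inequality, the probability that $|Y_j-\bar s^{\,j}|>\delta$ for some $j$ at some point of this grid is at most

$$2M\,(1+\lceil M/\delta\rceil)^Te^{-2L\delta^2}.$$

This is below 1 for some $L\le T\,2^{O(M)}$. Fix tuples for which no such deviation occurs. Both $Y_j$ and $\bar s^{\,j}$ are $M$-Lipschitz in the maximum norm, so they differ by at most $3\delta$ on all of $[0,1]^T$. Therefore $q_0+\sum_{j\ge1}q_jY_j(s)$ is within $2/M$ of $\min\{\eta,\bar s\}$.

**Step 4: The menu.** Substituting (10) shows that $Y_j$ is a linear combination of the functions

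$$\prod_{i=1}^j\mathbf 1[\lambda_{t_{ri}}>\tau_i],\qquad\tau_i\in\{\tau,\tau'\}.$$

Over all $r$, $j$, $\tau$ and $\tau'$, there are at most $L(M+1)^22^{M+1}$ such functions. They do not depend on the unit. Their extensions by $\mathcal J$, together with the energy products, form a menu of size at most $T\,C_9^M$ for some $C_9>1$.

By (9), $e_i\le3T\bar p_i/M$ for every unit. Theorem 1 then gives a gap of at most $6/M$. Taking the largest $M$ with $T\,C_9^M\le k$ proves statement 2. ∎

## Appendix E. Proof of Theorem 4

Let $m$ be the smallest odd integer with

$$2(k+2)\,2^{-m/3}\le\frac1{2\sqrt{8m}},\tag{11}$$

so that $m=O(\log(k+1))$. Choose $C_7$ so that $T\ge2m+1$. Form $2m+1$ blocks of $h=\lfloor T/(2m+1)\rfloor\ge T/(6m)$ periods, consisting of a block $B_0$ and $m$ pairs of blocks.

The load and the wind levels are as in Appendix D.1. For every unit of capacity 1, the price is again $\lambda_t=\mathbf 1[W_t=0]$. Let $\mu_0$ make the price constant on each block, with independent fair bits as values, and zero in the remaining periods. Denote by $\lambda_0$ the bit of $B_0$.

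Fix a solution $\theta$ of (6) under $\mu_0$. It does not depend on the unit. Let $U$ be the span of $1$, $\lambda_0$ and the components of $H(\theta,\cdot,\cdot)$. Its dimension is $K\le k+2$.

For each of the $2^m$ choices $A$ of one block from each pair, let $f_A\in\{0,1\}$ be the majority of the selected bits, and let $\chi_A\in\{\pm1\}$ be their parity. All norms and inner products refer to $\mu_0$. The functions $\chi_A$ are orthonormal, and

$$|\langle f_A,\chi_A\rangle|=2^{-m}\binom{m-1}{(m-1)/2}\ge\frac1{\sqrt{8m}} .$$

**Step 1: Some $f_A$ is far from $U$ in $L_1$.** By Auerbach's lemma, $U$ has a basis $g_1,\dots,g_K$ with $\|g_j\|_1=1$ in which the coefficients of every $g\in U$ are at most $\|g\|_1$ in absolute value.

Let $D$ be the event that $\max_j|g_j|\le2^{m/3}$. Its complement has probability at most $K2^{-m/3}$, and $\|g_j\mathbf 1_D\|_2^2\le2^{m/3}$. By Bessel's inequality, the average over $A$ of $|\langle g_j\mathbf 1_D,\chi_A\rangle|$ is at most $2^{-m/3}$. Choose $A$ such that

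$$\sum_j|\langle g_j\mathbf 1_D,\chi_A\rangle|\le K2^{-m/3}.$$

A best $L_1$ approximation $g\in U$ to $f_A$ has $\|g\|_1\le2\|f_A\|_1=1$. Using (11),

$$\delta:=\|f_A-g\|_1\ge|\langle f_A-g,\chi_A\mathbf 1_D\rangle|\ge\frac1{\sqrt{8m}}-2K2^{-m/3}\ge\frac1{2\sqrt{8m}} .$$

By duality, there is a function $\psi$ with $|\psi|\le1$ that is orthogonal to $U$ and satisfies $\langle\psi,f_A\rangle=\delta$. Under both distributions $\mu_\pm=(1\pm\psi)\mu_0$, the parameter $\theta$ solves (6). Moreover, $\mathbb E_\pm\lambda_0=\frac12$ and $\mathbb E_\pm f_A=\frac12\pm\delta$.

**Step 2: The unit.** Take a unit with capacity 1, zero costs and $E=h(m+1)/2$. Its availability is 1 in $B_0$ and in the selected blocks, and 0 elsewhere. Its regulation limits are 0 in $B_0$ and 1 elsewhere.

Let $p_0\in[0,h]$ be its total schedule in $B_0$, and let $Z$ be the sum of the selected bits. By (2),

$$\pi=\lambda_0p_0+\min\{E-p_0,\,hZ\}=\min\{E,hZ\}+p_0(\lambda_0-f_A).$$

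By Lemma 1, the excess cost is $\delta p_0$ under $\mu_+$ and $\delta(h-p_0)$ under $\mu_-$. When $\theta$ is published, the schedule is the same in both cases. One of the two gaps is therefore at least $\delta h/(2T)\ge1/(68m^{3/2})$. ∎

## Appendix F. Proof of Theorem 5

We obtain a gap of $6\varepsilon$, and the theorem follows by rescaling $\varepsilon$. Let $L=\lceil4/\varepsilon^2\rceil$ and $M=\lceil\varepsilon^{-3}\rceil$. Let $\Gamma$ and $\mathcal J$ be as in Appendix D.2.

**Step 1: The design.** We need functions $\varphi_j:\Gamma^T\to\{0,1\}$ with the following property. For every set $S$ of at most $L$ grid points and every grid point $\lambda\notin S$, some $\varphi_j$ equals 1 at $\lambda$ and vanishes on $S$. Such a family is a superimposed code (Kautz and Singleton 1964).

Let each $\varphi_j$ take the value 1 independently at each point with probability $1/(L+1)$. It serves a given pair $(S,\lambda)$ with probability at least $1/(3(L+1))$. It is enough to treat nonempty $S$, and there are at most $(M+1)^{T(L+1)}$ such pairs. By a union bound, $k=O(L^2T\log M)$ functions suffice. We extend them by $\mathcal J$.

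Let $\pi^\varepsilon(p,\lambda)=\pi(p,\lambda)-\varepsilon\|p\|_2^2/\bar p$. A unit offers all triples with $a\cdot\varphi-b\le\pi^\varepsilon(p,\cdot)$ and $|a_j|,|b|\le K_i$. This set is compact, convex and safe. Cost recovery follows as in Theorem 1, since that argument does not use (E3).

We claim that, for large $K_i$, the following holds. For every $p$ and every set $S$ of at most $L$ grid points, some offered triple $(p,a,b)$ satisfies

$$a\cdot\varphi(\lambda)-b=\pi^\varepsilon(p,\lambda)-T\bar p/M\qquad\text{for all }\lambda\in S.\tag{12}$$

To see this, let $g_0$ be the minimum of $\pi^\varepsilon(p,\cdot)$ on the grid. For $\lambda\in S$, let $w_\lambda=\pi^\varepsilon(p,\lambda)-g_0$, and choose a product $\varphi^\lambda$ that equals 1 at $\lambda$ and vanishes on the rest of $S$. Let $\Sigma$ be the sum of all products that vanish on $S$, so that $\Sigma\ge1$ at all other grid points. The function

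$$g=g_0+\sum_{\lambda\in S}w_\lambda\,(\varphi^\lambda-\Sigma)$$

equals $\pi^\varepsilon(p,\cdot)$ on $S$ and is at most $g_0$ on the rest of the grid. By (9), $\mathcal Jg-T\bar p/M\le\pi^\varepsilon(p,\cdot)$ everywhere. Its coefficients are bounded uniformly in $p$ and $S$, which proves the claim.

**Step 2: A sampled dispatch.** Only the schedules of the units in $\mathcal I$ matter. On these, define the norm

$$\|p\|^2=\frac1{T\bar P}\sum_{i\in\mathcal I}\frac{\|p_i\|_2^2}{\bar p_i},$$

which is at most 1 for feasible schedules. By Proposition 1, (4) and the Cauchy–Schwarz inequality, $q(p,\omega)=Q(p,\omega)/(T\bar P)$ is convex and 2-Lipschitz in this norm.

Draw $L$ independent scenarios $\omega_j$, and let $\hat p$ minimize $\frac1L\sum_jq(p,\omega_j)+\varepsilon\|p\|^2$. We use the stability argument of Bousquet and Elisseeff (2002). If one scenario is replaced and the minimizer moves a distance $D$, strong convexity gives $2\varepsilon D^2\le4D/L$. Thus $q(\hat p,\omega)$ changes by at most $4/(\varepsilon L)\le\varepsilon$ for every $\omega$.

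By exchangeability, the expected true value of $q$ at $\hat p$ exceeds its expected sample average by at most $\varepsilon$. By optimality of $\hat p$, the latter is at most $z^*/(T\bar P)+\varepsilon$. Hence we can fix a sample with $\operatorname{gap}(\hat p)\le2\varepsilon$.

Apply the minimax theorem to the sampled problem, written in terms of $\mathcal L$. It gives price vectors $\lambda^1,\dots,\lambda^L$ such that each $\hat p_i$ maximizes

$$J_i(p_i)=\frac1L\sum_j\pi_i^\varepsilon(p_i,\lambda^j_{n(i)})\qquad\text{over }P_i .$$

**Step 3: The posted prices.** Round each $\lambda^j$ to a nearest grid point $\tilde\lambda^j$, and post $y_n=\frac1L\sum_j\varphi(\tilde\lambda_n^j)$. Define $\tilde J_i$ as $J_i$, but with the rounded prices. By (4), $|\tilde J_i-J_i|\le T\bar p_i/M$.

Every offered triple has $y_{n(i)}\cdot a-b\le\tilde J_i(p)$. By (12), some offered triple has value $\tilde J_i(\hat p_i)-T\bar p_i/M$. Any schedule $p_i$ selected by (E1) therefore satisfies

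$$J_i(p_i)\ge J_i(\hat p_i)-3T\bar p_i/M .$$

Strong concavity of $J_i$ gives $\varepsilon\|p_i-\hat p_i\|_2^2/\bar p_i\le3T\bar p_i/M$. Summing over $\mathcal I$ yields $\|p-\hat p\|^2\le3/(\varepsilon M)\le3\varepsilon^2$. We conclude that

$$\operatorname{gap}(p)\le2\varepsilon+2\sqrt3\,\varepsilon\le6\varepsilon .\qquad∎$$

## References

Bousquet, O., A. Elisseeff. 2002. Stability and generalization. *Journal of Machine Learning Research* 2 499–526.

Cheney, E. W. 1966. *Introduction to Approximation Theory*. McGraw-Hill.

Dagan, Y., V. Feldman. 2020. Interaction is necessary for distributed learning with privacy or communication constraints. *Proc. 52nd ACM STOC*. arXiv:1911.04014.

DeVore, R. A. 2007. Deterministic constructions of compressed sensing matrices. *Journal of Complexity* 23 918–925.

Dvorkin, V., S. Delikaraoglou, J. M. Morales. 2019. Setting reserve requirements to approximate the efficiency of the stochastic dispatch. *IEEE Transactions on Power Systems* 34(2). arXiv:1805.04712.

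Ent, R., G. Zakeri, J. Zhao, T. Zheng. 2025. A risk-based equilibrium analysis of energy imbalance reserve in day-ahead electricity markets. arXiv:2511.08736.

Hogan, W. W. 2013. Electricity scarcity pricing through operating reserves. *Economics of Energy & Environmental Policy* 2(2).

Hübner, T. 2026. On the design of stochastic electricity auctions. arXiv:2604.13603.

Kashin, B. S. 1977. Diameters of some finite-dimensional sets and classes of smooth functions. *Mathematics of the USSR-Izvestiya* 11(2) 317–333.

Kautz, W. H., R. C. Singleton. 1964. Nonrandom binary superimposed codes. *IEEE Transactions on Information Theory* 10(4) 363–377.

Kazempour, J., B. F. Hobbs. 2018. Value of flexible resources, virtual bidding, and self-scheduling in two-settlement electricity markets with wind generation, Part I. *IEEE Transactions on Power Systems* 33(1).

Kazempour, J., P. Pinson, B. F. Hobbs. 2018. A stochastic market design with revenue adequacy and cost recovery by scenario: Benefits and costs. *IEEE Transactions on Power Systems* 33(4).

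Lee, T., A. Shraibman. 2009. An approximation algorithm for approximation rank. *Proc. 24th IEEE Conference on Computational Complexity*.

Morales, J. M., A. J. Conejo, K. Liu, J. Zhong. 2012. Pricing electricity in pools with wind producers. *IEEE Transactions on Power Systems* 27(3).

Morales, J. M., S. Pineda. 2015. On the inefficiency of the merit order in forward electricity markets with uncertain supply. arXiv:1507.06092.

Morales, J. M., M. Zugno, S. Pineda, P. Pinson. 2014. Electricity market clearing with improved scheduling of stochastic production. *European Journal of Operational Research* 235(3) 765–774.

Paturi, R. 1992. On the degree of polynomials that approximate symmetric Boolean functions. *Proc. 24th ACM STOC* 468–474.

Pinkus, A. 1985. *n-Widths in Approximation Theory*. Springer.

Pritchard, G., G. Zakeri, A. Philpott. 2010. A single-settlement, energy-only electric power market for unpredictable and intermittent participants. *Operations Research* 58(4) 1210–1219.

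Ross, S. A. 1976. Options and efficiency. *Quarterly Journal of Economics* 90(1) 75–89.

Sherstov, A. A. 2011. The pattern matrix method. *SIAM Journal on Computing* 40(6) 1969–2000.

Spyrou, E., Q. Zhang, R. B. Hytowitz, B. F. Hobbs, S. Tyagi, M. Cai, M. Blonsky. 2024. Flexibility options: A proposed product for managing imbalance risk. arXiv:2410.19559.
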